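\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmbis}{Theorem \ref{thm:main} (restated)}
\newtheorem*{corbis}{Corollary \ref{cor:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization of the article}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\kb}{\boldsymbol{\kappa}}
\newcommand{\dv}{\operatorname{div}_{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[The \'Alvarez class of a singular Riemannian foliation]{A Short Construction of the \'Alvarez Class of a Singular Riemannian Foliation}
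\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tautness of a Riemannian foliation on a closed manifold is governed by a basic cohomology class of degree one, the \'Alvarez class. For a singular Riemannian foliation $\K$ on a closed manifold $X$, Royo Prieto, Saralegi-Aranguren and Wolak showed that the \'Alvarez classes of all the strata are restrictions of a single class in $H^1(X/\K)$. We give a short proof of their theorem. The class comes from the regular stratum $R$, because $H^1(X/\K)\cong H^1(R/\K)$. It is then identified on each singular stratum by pushing forward a measure and integrating by parts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tautness and the \'Alvarez class}
A foliation is \emph{taut} when some Riemannian metric turns all its leaves into minimal submanifolds. For a Riemannian foliation $\F$ on a closed manifold $M$, this property can be read in the basic cohomology $H^*(M/\F)$. X.~Masa \cite{masa} related it to the group of top degree, and J.~A.~\'Alvarez L\'opez \cite{AL92} found the obstruction in degree one. The basic component of the mean curvature form of a bundle-like metric is closed, its class $\kb_M\in H^1(M/\F)$ is independent of the metric, and $\F$ is taut exactly when $\kb_M=0$. This explains the earlier theorem of \'E.~Ghys \cite{ghys} that $\F$ is taut if $M$ is simply connected. D.~Dom\'{\i}nguez \cite{dom} later showed that the mean curvature form itself can be made basic.

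\subsection{The strata of a singular Riemannian foliation}
A singular Riemannian foliation $\K$ splits a closed manifold $X$ into strata, on each of which it is regular. A stratum $S$ need not be compact, but J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak showed in \cite{RSW08,RSW09} that it still has an \'Alvarez class $\kb_S$, which detects its tautness. In \cite{RSW17} they proved that these classes come from one class on $X$.

Their argument, the only one we know of, goes through the sphere bundle of a singular stratum. They construct a foliated Thom--Mather system, reduce the structure group of the bundle to a compact group, and show that the regular part of the bundle has an \'Alvarez class. They compute that class by building a metric out of a taut metric on the fibres. One induction supplies the tautness of the fibres, and another one glues the classes by Mayer--Vietoris sequences.

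\subsection{Main result}
We give a proof of their theorem that needs none of these constructions.

\begin{theorem}[\cite{RSW17}]\label{thm:main}
Let $\K$ be a singular Riemannian foliation on a closed manifold $X$. There is exactly one class $\kb_X\in H^1(X/\K)$ whose restriction to every stratum $S$ is $\kb_S$.
\end{theorem}

The proof has two independent parts. First, restriction to the regular stratum $R$ is an isomorphism $H^1(X/\K)\to H^1(R/\K)$ (Proposition~\ref{prop:iso}), essentially because the small circles around a stratum of codimension two lie in leaves. So $\kb_R$ has a unique extension $\kb_X$. Second, the \'Alvarez class is the correction term in the divergence theorem for transverse vector fields, whatever smooth measure is used. We push a measure forward to a singular stratum $S$ from a neighbouring stratum. The correction terms agree in the limit as the measure concentrates near $S$, because the normal fibres are totally geodesic at $S$ (Proposition~\ref{prop:descent}).

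As in \cite{RSW17}, the singular version of Ghys's theorem follows.

\begin{corollary}[\cite{RSW17}]\label{cor:main}
If $X$ is simply connected, then $\K$ is taut on every stratum.
\end{corollary}

We use the elementary geometry of singular Riemannian foliations, Molino's structure theorem for regular ones, and the facts from \cite{RSW09} on which the definition of $\kb_S$ rests. No result of \cite{RSW17} is used, but the idea of comparing a stratum with a tube around it comes from there, as does the injectivity in Proposition~\ref{prop:iso}.

Several other ideas are borrowed. The circles around strata of codimension two appear in \cite[\S5]{lytchak}, where the argument is traced to Molino, and in \cite{GGR}. Taking a supremum along leaves is the classical device of Gottschalk and Hedlund \cite{GH}. A relative of Proposition~\ref{prop:iso}, the invariance of $H^1(X/\K)$ under blow-up, is proved in \cite{CS}. Lemma~\ref{lem:measure} restates the results of \cite{AL92} in terms of measures, by means of the transverse Green formula \cite{tondeur} and the basic projection \cite{AL92,PR}. The transverse divergence was used as a test for tautness in \cite{slesar}.

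\begin{org}
Section~\ref{sec:srf} collects what we need about strata, tubes and basic functions. Section~\ref{sec:class} describes the \'Alvarez class of a stratum through integration by parts. Section~\ref{sec:local} passes from one stratum to a more singular one, and Section~\ref{sec:main} proves the main results.
\end{org}

\section{Singular Riemannian Foliations}\label{sec:srf}

This section fixes the notation and recalls standard material, for which we refer to \cite[Chapter~6]{molino}, \cite[\S2]{alexandrino} and \cite[\S\S2, 5]{lytchak}. The closed manifold $X$ may be assumed connected. Its universal cover is denoted by $\wt X$.

\subsection{Leaves and strata}
A \emph{singular Riemannian foliation} (SRF) is a partition $\K$ of $X$ into connected immersed submanifolds, the \emph{leaves}, subject to two conditions. Every vector tangent to a leaf extends to a smooth vector field tangent to all the leaves. Moreover, for some metric $\mu=\langle\,,\rangle$, a geodesic orthogonal to one leaf stays orthogonal to the leaves. We fix $\mu$, and write $\nabla$ for its connection and $L_x$ for the leaf through $x$. A set is \emph{saturated} if it is a union of leaves.

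\begin{enumerate}[(S1)]
\item The function $\dim L_x$ is lower semicontinuous. Its level sets are embedded submanifolds, whose components are the \emph{strata}. On each stratum, $\K$ is a regular foliation and $\mu$ is bundle-like. The leaves of maximal dimension form one open dense stratum $R$, called \emph{regular}. The other strata are \emph{singular}.
\item The distance to a leaf, and hence to any saturated set, is constant on each leaf. This holds for every SRF on a complete manifold, in particular for the lift of $\K$ to $\wt X$.
\end{enumerate}

For $x$ in a stratum $S$, let $H_x$ be the orthogonal complement of $T_xL_x$ in $T_xS$, and let $\nu_xS$ be the normal space of $S$. A \emph{local quotient} of $S$ is a Riemannian submersion $p\colon O\to Q$, defined on an open subset of $S$, whose fibres are the plaques.

A function, possibly only continuous or locally defined, is \emph{basic} if it is constant along every path in a leaf. A form $\omega$ is \emph{basic} if $i_Z\omega=i_Zd\omega=0$ for all fields $Z$ tangent to the leaves. Smooth basic forms define the basic cohomology $H^*(\,\cdot\,/\K)$. A function with basic differential is basic, so \emph{a basic class of degree one is determined by its periods}.

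\subsection{Foliated tubes}
A \emph{domain} of a stratum $S$ is a connected saturated open subset $U\subset S$ with compact closure in $S$. Every compact connected subset of $S$ lies in a domain: by (S2), one can take a component of $\{x\in S: d(x,\overline S\setminus S)>\delta\}$ for small $\delta>0$.

For small $\eps>0$, the \emph{tube}
\[
T=\{\exp_xw : x\in U,\ w\in\nu_xS,\ |w|<\eps\}
\]
is a disc bundle over $U$, with projection $\pi(\exp_xw)=x$ and radius $\rho(\exp_xw)=|w|$. (If $S=R$, then $T=U$.) Molino's homothetic transformation lemma \cite[\S6.2]{molino} and its version for strata \cite[\S2]{alexandrino} give the following, for $\eps$ small.
\begin{enumerate}[(T1)]
\item $T$ is saturated, $\rho$ is basic, and $\pi$ maps each leaf submersively to a leaf.
\item For $0<t\le1$, the map $\exp_xw\mapsto\exp_xtw$ sends leaves into leaves.
\item The leaves in $T\setminus U$ have larger dimension than those in $S$.
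\end{enumerate}
Counting dimensions in (T1) and (T3), we obtain:
\begin{enumerate}[(T4)]
\item[(T4)] The leaves cut each normal sphere $\pi^{-1}(x)\cap\rho^{-1}(t)$, $0<t<\eps$, into submanifolds of positive dimension.
\end{enumerate}

\subsection{Basic functions}
The next two lemmas are elementary and familiar. We include their proofs.

\begin{lemma}\label{lem:grad}
The gradient of a smooth basic function $f$, defined on an open subset of $X$, is tangent to the strata.
\end{lemma}

\begin{proof}
Suppose that $\nabla f$ has a nonzero component in $\nu_xS$, and let $w$ be a small positive multiple of it. By (T4) and (T2), there is a nonconstant curve $w_s$ in $\nu_xS$, with $w_0=w$ and $|w_s|=|w|$, such that $s\mapsto\exp_xtw_s$ runs in a leaf for each $t\in(0,1]$. Then $f(\exp_xtw_s)$ is independent of $s$, and so is its derivative $df(w_s)$ at $t=0$. This is impossible, since $w$ is the only maximum of $df$ on the sphere of radius $|w|$ in $\nu_xS$.
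\end{proof}

\begin{lemma}\label{lem:smooth}
Let $U$ be a domain of a stratum $S$.
\begin{enumerate}[{\rm(a)}]
\item There is a linear operator $A$, from continuous basic functions on $\wt X$ to smooth basic functions on the preimage of $U$, which fixes constants and commutes with deck transformations.
\item For $x\in U$, there is a smooth basic function $f\ge0$ with compact support in $U$ and $f(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth radial bump function $k\ge0$ of integral one, positive at the origin and supported in the ball of radius $r$. Put
\[
A\phi(x)=\int_{H_x}k(w)\,\phi(\exp^S_xw)\,dw ,
\]
where $\exp^S$ is the exponential map of $S$ or of its preimage in $\wt X$. Since $\overline U$ is compact, for small $r$ this can be computed in local quotients. The function $\phi$ descends to a local quotient $Q$, and the geodesics in question project to geodesics of $Q$. So $A\phi$ is the pull-back of the function on $Q$ obtained by integrating $\phi$ against a smooth kernel. This gives (a).

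For (b), apply the same formula on $X$ to $\phi=\max\{0,\,r-d(\cdot,L_x)\}$. By (S2), $\phi$ is basic and $L_x$ is at positive distance from the closed saturated set $\overline S\setminus U$. Hence $f=A\phi$ has compact support in $U$ when $r$ is small.
\end{proof}

\section{The \'Alvarez Class of a Stratum}\label{sec:class}

In this section we recall the definition of $\kb_S$ and express it in terms of measures. By a \emph{measure} we always mean a smooth positive density.

\subsection{Mean curvature}
The mean curvature form of a metric on $S$ is the $1$-form dual to the mean curvature vector of the leaves. It depends only on the volume along the leaves and on their orthogonal complement \cite{rummler}. The following facts are in \cite[Proposition~2.4 and \S3]{RSW09}.
\begin{enumerate}[({A}1)]
\item With its foliation, $S$ is a saturated open subset of a closed manifold $N$ carrying a regular Riemannian foliation.
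\item There is a bundle-like metric on $S$ whose mean curvature form $\kappa$ is basic and closed. The class $\kb_S=[\kappa]\in H^1(S/\K)$ is independent of the choice of such a metric, and it vanishes if and only if $\K$ is taut on $S$.
\end{enumerate}
By definition, $\kb_S$ is the \emph{\'Alvarez class} of $S$.

\subsection{Transverse divergence}
A \emph{transverse field} on an open subset of $S$ is a section $Y$ of $H$ that projects to the local quotients. The $\mu$-dual $\beta^\sharp$ of a basic $1$-form $\beta$ is an example. The divergence of the projection of $Y$ is a basic function, given by
\begin{equation}\label{eq:div}
\dv Y(x)=\sum_i\langle\nabla_{e_i}Y,e_i\rangle,\qquad\text{$(e_i)$ an orthonormal basis of $H_x$.}
\end{equation}

\begin{definition}
Let $V\subset S$ be open and saturated. A measure $m$ and a basic $1$-form $\eta$ on $V$ are \emph{associated} if
\begin{equation}\label{eq:assoc}
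\int_V\dv Y\,dm=\int_V\eta(Y)\,dm
\end{equation}
for every transverse field $Y$ with compact support in $V$.
\end{definition}

\begin{lemma}\label{lem:measure}
Every representative of $\kb_S|_V$ is associated with some measure, and every measure on $V$ is associated with some representative of $\kb_S|_V$.
\end{lemma}

\begin{proof}
Take a metric as in (A2) and replace its transverse part by that of $\mu$, which does not change $\kappa$. Let $v$ be the Riemannian measure of the new metric. Modulo vectors tangent to the leaves, a transverse field $Y$ equals a field $Y'$ that is orthogonal to the leaves for the new metric. The ordinary divergence of $Y'$ for this metric is $\dv Y-\kappa(Y)$. For a smooth basic function $u>0$ on $V$, the divergence theorem applied to $uY'$ therefore says that
\begin{equation}\label{eq:uv}
uv\ \text{ is associated with }\ \kappa-d\log u .
\end{equation}
Every representative of $\kb_S|_V$ has this form, which proves the first assertion.

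Now let $m$ be any measure on $V$. Both integrands in \eqref{eq:assoc} are compactly supported basic functions. By \eqref{eq:uv}, it is enough to find a smooth basic $u>0$ such that $m$ and $uv$ give the same integral to all such functions.

Let $\widehat N$ be the principal $\mathrm O(q)$-bundle of transverse orthonormal frames of the foliation in (A1). By Molino's structure theorem \cite[Theorem~5.1]{molino}, the leaf closures of the lifted foliation are the fibres of an $\mathrm O(q)$-equivariant fibre bundle $b\colon\widehat N\to B$. The preimage $\widehat V$ of $V$ is a union of these compact fibres, by (S2) applied to $N$. Lift $m$ and $v$ to $\widehat V$ using the Haar measure of $\mathrm O(q)$, and push them forward by $b$. The quotient of the two resulting measures is a smooth positive invariant function on $b(\widehat V)$, so it defines a smooth basic function $u>0$ on $V$. It has the required property, because basic functions on $V$ lift to functions that are constant on the fibres of $b$.
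\end{proof}

\section{Local Structure near a Singular Stratum}\label{sec:local}

Here we show that the \'Alvarez class of a singular stratum $S$ can be recognized from that of a neighbouring stratum. Fix a domain $U\subset S$ and a tube $T$ over $U$, thin enough to lie in a tube over a domain containing $\overline U$.

Consider the points of $T\setminus U$ whose leaves have the least dimension occurring in $T\setminus U$, and let $E$ be a component of this set. By (S1) and (T3), \emph{$E$ is closed in $T\setminus U$, and is a saturated open subset of a stratum $S'$ whose leaves have larger dimension than those of $S$.}

Let $Y$ be a transverse field on an open subset of $S$ near $\overline U$. If $p$ is a local quotient of $S$, let $\wt Y$ be the lift of $p_*Y$ through the submersion $p\circ\pi$ that is orthogonal to the fibres of $p\circ\pi$. It does not depend on $p$. The field $\wt Y$ is smooth across $S$ and equals $Y$ on $S$, and $\pi_*\wt Y-Y$ is tangent to the leaves. It is orthogonal to the fibres of $\pi$, so $\wt Y\rho=0$.

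\begin{lemma}\label{lem:lift}
The field $\wt Y$ restricts to a transverse field on $E$, and the map $(\pi,\rho)\colon E\to U\times(0,\eps)$ is a proper surjective submersion.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_q$ be the components of $p\circ\pi$ in local coordinates. They are basic by (T1). We have $\wt Y=\sum_ja_j\nabla f_j$, where the $a_j$ solve
\[
\sum_j a_j\langle\nabla f_j,\nabla f_i\rangle=(Yf_i)\circ\pi,\qquad i=1,\dots,q.
\]
By Lemma~\ref{lem:grad}, the $\nabla f_j$ are tangent to $E$. On $E$ they are thus the gradients of basic functions for a bundle-like metric, that is, transverse fields with basic inner products. So the $a_j$ are basic on $E$, and $\wt Y$ is transverse there.

The tangent spaces of $E$ contain those of the leaves, the lifts $\wt Y$, and $\nabla\rho$ (Lemma~\ref{lem:grad} again). Together with (T1), this shows that $(\pi,\rho)|_E$ is a submersion. It is proper because $E$ is closed in $T\setminus U$, a sphere bundle over $U\times(0,\eps)$. Its image is then open and closed, so it is surjective.
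\end{proof}

The key point is that lifting almost preserves the transverse divergence. Define a function on $E$ by
\[
\Delta(Y)=\dv(\wt Y|_E)-(\dv Y)\circ\pi .
\]

\begin{lemma}\label{lem:estimate}
For every $\delta>0$ there is $r\in(0,\eps)$ such that $|\Delta(Y)|\le\delta\,|Y|\circ\pi$ on $E\cap\{\rho<r\}$, for all transverse fields $Y$ on $U$.
\end{lemma}

\begin{proof}
If $f$ is a local basic function, then $\wt{fY}=(f\circ\pi)\wt Y$ and $\wt Y(f\circ\pi)=(Yf)\circ\pi$. Hence $\Delta(fY)=(f\circ\pi)\Delta(Y)$. Locally, every transverse field is a combination, with basic coefficients, of an orthonormal frame of transverse fields. Since $\overline U$ is compact, it therefore suffices to show the following: if $y_k\in E$ tends to $x\in\overline U$, and $Y$ is a fixed transverse field near $x$, then $\Delta(Y)(y_k)\to0$.

Passing to a subsequence, we may assume that $H_{y_k}$ converges to a subspace $W\subset T_xX$. By \eqref{eq:div}, $\dv(\wt Y|_E)(y_k)$ tends to the trace over $W$ of the quadratic form
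\[
w\longmapsto\langle\nabla_w\wt Y,w\rangle .
\]
The space $W$ contains $H_x$, because $H_{y_k}$ contains the lifts of a transverse frame. It is orthogonal to $T_xL_x$, because the vectors of $T_xL_x$ extend to fields tangent to the leaves. So $W=H_x\oplus W'$ with $W'\subset\nu_xS$.

The trace over $H_x$ is $\dv Y(x)$, since $\wt Y=Y$ on $S$. For $w\in\nu_xS$, the geodesic $c(t)=\exp_xtw$ runs in a fibre of $\pi$, so $\langle\wt Y,c'\rangle\equiv0$. Differentiating at $t=0$ gives $\langle\nabla_w\wt Y,w\rangle=0$. Thus the trace over $W'$ vanishes, and $\Delta(Y)(y_k)\to0$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\theta$ be a closed basic $1$-form on $U$. If $\pi^*\theta|_E$ represents $\kb_{S'}|_E$, then $\theta$ represents $\kb_S|_U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:measure}, $\pi^*\theta|_E$ is associated with a measure $m'$ on $E$. Given $\delta>0$, take $r$ from Lemma~\ref{lem:estimate} and a nonzero smooth function $\psi\ge0$ with compact support in $(0,r)$. By Lemma~\ref{lem:lift}, the push-forward
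\[
m=\pi_*\bigl(\psi(\rho)\,m'\bigr)
\]
is a smooth positive measure on $U$. By Lemma~\ref{lem:measure}, it is associated with a representative $\eta$ of $\kb_S|_U$.

Let $Y$ be a transverse field with compact support in $U$. Then $\psi(\rho)\wt Y$ is a compactly supported transverse field on $E$. Its transverse divergence is $\psi(\rho)\dv(\wt Y|_E)$, since $\wt Y\rho=0$. Applying \eqref{eq:assoc} on $E$ and on $U$, we get
\begin{align*}
\int_E\psi(\rho)\,\dv(\wt Y|_E)\,dm'&=\int_E\psi(\rho)\,(\pi^*\theta)(\wt Y)\,dm'=\int_U\theta(Y)\,dm,\\
\int_E\psi(\rho)\,(\dv Y)\circ\pi\,dm'&=\int_U\dv Y\,dm=\int_U\eta(Y)\,dm .
\end{align*}
Put $\beta=\theta-\eta$. Subtracting and using Lemma~\ref{lem:estimate},
\[
\int_U\beta(Y)\,dm\le\delta\int_U|Y|\,dm .
\]
This forces $|\beta|\le\delta$ on $U$. Otherwise, Lemma~\ref{lem:smooth}(b) gives a nonzero basic $f\ge0$ with compact support in a component of the saturated open set $\{|\beta|>\delta\}$, and $Y=f\beta^\sharp$ violates the inequality.

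So the periods of $\theta$ and of $\kb_S$ on a smooth loop in $U$ differ by at most $\delta$ times its length. As $\delta$ is arbitrary, they are equal.
\end{proof}

\section{Tautness of Singular Riemannian Foliations}\label{sec:main}

We now produce the global class and prove the main results.

\begin{proposition}\label{prop:iso}
Restriction is an isomorphism $H^1(X/\K)\to H^1(R/\K)$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\emph{Step 1: periods.} By (T4), singular strata have codimension at least two. Consider a tube $T$ over a domain $U$ of a stratum of codimension two. The leaves cut each normal circle into open sets, so each normal circle lies in one leaf. By (T1), all leaves in $T\setminus U$ then have the same dimension, so they are regular.

By general position, a loop in $X$ can be moved into $R$. Likewise, a disc with boundary in $R$ can be moved, keeping its boundary fixed, so that it meets $X\setminus R$ only in finitely many transverse intersections with strata of codimension two. Thus $\pi_1(R)\to\pi_1(X)$ is onto, and its kernel is generated by conjugates of normal circles. The first fact shows that restriction is injective.

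Let $\omega$ be a closed basic $1$-form on $R$. It vanishes on the normal circles, so its periods define a homomorphism $c\colon\pi_1(X)\to\mathbb R$. It remains to find a closed basic form on $X$ with periods $c$. For this we need a smooth basic function $\phi$ on $\wt X$ with
\begin{equation}\label{eq:equiv}
\phi\circ\gamma=\phi+c(\gamma)\qquad\text{for every deck transformation $\gamma$.}
\end{equation}

\emph{Step 2: a continuous solution.} Choose any closed $1$-form $\theta_0$ on $X$ with periods $c$, so that $\omega=\theta_0+dh$ on $R$. A primitive $\phi_0$ of $\theta_0$ on $\wt X$ satisfies \eqref{eq:equiv} and is $C$-Lipschitz, with $C=\max|\theta_0|$. Put
\[
\phi_1(x)=\sup_{L_x}\phi_0,\qquad x\in\wt X .
\]
This is finite if $x$ lies over $R$. Indeed, $\phi_0+h$ is then constant on $L_x$, and $h$ is bounded on the image of $L_x$, whose closure is a compact subset of $R$ by (S2). Also by (S2), every point of $L_x$ is at distance at most $d(x,x')$ from $L_{x'}$, so
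\[
\phi_1(x)\le\phi_1(x')+C\,d(x,x')\qquad\text{for all }x,x'\in\wt X .
\]
Hence $\phi_1$ is finite and continuous everywhere. By construction it is basic and satisfies \eqref{eq:equiv}.

\emph{Step 3: smoothing.} Given $x\in X$, take a domain $U\ni x$, a tube $T$ over it, and $f$ as in Lemma~\ref{lem:smooth}(b). Multiplying $f\circ\pi$ by a cut-off function of $\rho$ gives a smooth basic function $\ge0$ on $X$, supported in $T$ and positive at $x$. By compactness, there is a finite partition of unity $(\lambda_i)$ by smooth basic functions supported in tubes $\pi_i\colon T_i\to U_i$. Lift these objects to $\wt X$, and let $A_i$ be the operator of Lemma~\ref{lem:smooth}(a) for $U_i$. Then
\[
\phi=\sum_i\lambda_i\cdot(A_i\phi_1)\circ\pi_i
\]
is smooth and basic, and satisfies \eqref{eq:equiv}. The form $d\phi$ descends to a closed basic form on $X$ with periods $c$, whose class restricts to $[\omega]$.
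\end{proof}

\begin{thmbis}
Let $\K$ be an SRF on a closed manifold $X$. There is exactly one class $\kb_X\in H^1(X/\K)$ whose restriction to every stratum $S$ is $\kb_S$.
\end{thmbis}

\begin{proof}
By Proposition~\ref{prop:iso}, exactly one class $\kb_X=[\theta]$ restricts to $\kb_R$. We show that $\theta|_S$ represents $\kb_S$ by descending induction on the dimension of the leaves of $S$.

Let $S$ be singular and let $\gamma$ be a loop in $S$. Choose a domain $U$ containing $\gamma$, and take $T$, $E$ and $S'$ as in Section~\ref{sec:local}. By induction, $\theta|_E$ represents $\kb_{S'}|_E$. So does $\pi^*(\theta|_U)|_E$, because $\pi$ is a deformation retraction and the basic forms $\theta$ and $\pi^*(\theta|_U)$ therefore have the same periods on $T$. By Proposition~\ref{prop:descent}, $\theta$ and $\kb_S$ have the same period on $\gamma$. Since $\gamma$ is arbitrary, $[\theta|_S]=\kb_S$.
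\end{proof}

\begin{corbis}
If $X$ is simply connected, then $\K$ is taut on every stratum.
\end{corbis}

\begin{proof}
The class $\kb_X$ has no nonzero periods, so it vanishes. Hence every $\kb_S$ vanishes, and (A2) applies.
\end{proof}

\begin{remark}
Proposition~\ref{prop:descent} does not follow formally from having a proper foliated submersion. Carri\`ere's flow on the hyperbolic torus bundle $T^3_A$ \cite{carriere} projects to a circle foliated by points, and the fibres are taut, yet the flow is not taut. Near a singular stratum this behaviour is excluded in \cite{RSW17} by the compactness of a structure group, and here by Lemma~\ref{lem:estimate}.
\end{remark}

\end{document}
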